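\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage,url}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\Exp}{{\mathbf E}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\fp}{{\mathfrak p}}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sel}{Sel}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
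\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Odd degree points on hyperelliptic curves]{At least half of the locally soluble hyperelliptic curves have no point of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fix $g \ge 2$ and order the hyperelliptic curves $z^2 = h(x,y)$ of genus $g$ by the Weil height of the coefficients of $h \in \Q[x,y]$. We prove that at least half of the everywhere locally soluble ones have no point of odd degree, and that $100\%$ of them have no point of odd degree less than $g$. In both cases there is a Brauer-Manin obstruction. Similar results are proved for the quadratic twists of any one hyperelliptic curve with generic Galois group.
\end{abstract}

\maketitle

\section{Introduction}

A square free binary form $h \in \Q[x,y]$ of degree $n = 2g+2$ defines a hyperelliptic curve $z^2 = h(x,y)$ of genus $g$. Clearing denominators, we may write this curve as
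\[
	C_{d,f} : dz^2 = f(x,y) = f_0x^n + f_1x^{n-1}y + \cdots + f_ny^n\,,
\]
where $d \ge 1$ and $f_0,\dots,f_n$ are integers with $\gcd(d,f_0,\dots,f_n) = 1$. The Weil height of $h$ is $H(h) := \max\{d,|f_0|,\dots,|f_n|\}$. The curve has infinitely many points of degree $2$, but it need not have a point of odd degree, even if it is \emph{locally soluble}, that is, has a point over every completion of $\Q$. Let $N_g(X)$ be the set of forms $h$ with $H(h) \le X$ whose curve is locally soluble. Our main result is:

\begin{Theorem}\label{thm:all}
	For every $g \ge 2$,
	\[
		\liminf_{X \to \infty} \frac{\#\{h \in N_g(X) : z^2 = h \text{ has no point of odd degree}\}}{\#N_g(X)} \ge 50\%
	\]
	and
	\[
		\lim_{X \to \infty} \frac{\#\{h \in N_g(X) : z^2 = h \text{ has no point of odd degree less than } g\}}{\#N_g(X)} = 100\%\,.
	\]
\end{Theorem}

Let $g'$ be whichever of $g$ and $g+1$ is odd. By Riemann-Roch, a hyperelliptic curve with a point of odd degree has one of odd degree at most $g'$. So for $100\%$ of these curves the least odd degree of a point is either exactly $g'$ or does not exist.

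Questions of this kind have been studied by counting pencils of quadrics with discriminant form $h$. For \emph{integral} forms ordered by height, Bhargava \cite{Bhargava} showed that the proportion of curves with a rational point tends to $0$ as $g \to \infty$. Bhargava, Gross and Wang \cite{BGW} extended this to points of any fixed odd degree, and showed that in each genus an unspecified positive proportion of the locally soluble curves have no point of odd degree. See \cite{BSW} for other global fields. These counts do not give $100\%$ in any fixed genus. Nor can one hope for an obstruction to the existence of the pencils themselves: Creutz \cite{Creutz} proved that a form with Galois group $S_n$ comes from a pencil over $\Q$ as soon as it does so locally.

Theorem~\ref{thm:all} holds in each fixed genus, with a constant independent of the genus, but the ordering differs from that of \cite{BGW}. It does not imply the corresponding statement for integral forms, which we do not prove. We also stress that the proportions are taken among locally soluble curves. These have density $0$ among all curves in our ordering, and with all curves in the denominator the theorem would have no content.

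The method applies equally to the twists of a single curve.

\begin{Theorem}\label{thm:twists}
	Let $f \in \Z[x,y]$ be a binary form of degree $n = 2g+2 \ge 6$ such that $f(x,1)$ has Galois group $S_n$. Order by $|d|$ the square free integers $d$ for which $C_{d,f}$ is locally soluble. Then $100\%$ of these curves have no point of odd degree less than $g$, and those with no point of odd degree have lower density greater than $43.9\%$.
\end{Theorem}

For points of degree $1$, Granville \cite{Granville} deduced the scarcity of soluble twists from the $abc$ conjecture, and Clark and Watson \cite{ClarkWatson} applied this to the Hasse principle. (A proof of $abc$ has recently been announced; see \cite[Section 5]{H10}. We make no use of it.) The closest unconditional work is that of Bartel and Morgan \cite{BartelMorgan}, who study the distribution of $2$-Selmer ranks in sparse twist families and apply it to the Hasse principle for twists of genus one curves.

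In both theorems the points are ruled out by a single Brauer class defined over $\Q$. Say that $\calA \in \Br C$ \emph{obstructs} a number field $k$ if $\sum_u \inv_u \calA(P_u) \ne 0$ for every adelic point $(P_u)$ of $C$ over $k$. In that case $C(k) = \emptyset$. Theorems~\ref{thm:all} and~\ref{thm:twists} therefore follow from:

\begin{Theorem}\label{thm:main}
	Consider the locally soluble curves $C$ in the family of Theorem~\ref{thm:all} or in that of Theorem~\ref{thm:twists}.
	\begin{enumerate}
		\item For $100\%$ of them, some $\calA \in (\Br C)[2]$ obstructs every number field of odd degree less than $g$.
		\item Those for which some $\calA \in (\Br C)[2]$ obstructs every number field of odd degree have lower density greater than $43.9\%$.
		\item In the family of Theorem~\ref{thm:all}, the lower density in (2) is at least $50\%$.
	\end{enumerate}
\end{Theorem}

The proof uses two kinds of prime factor of $d$. Suppose first that the factors of $f$ modulo $p$ have degrees $1$, $g$ and $g+1$. A $p$-adic point of degree less than $g$ cannot reduce to a root of either large factor, and as a result the Brauer classes we consider behave like constant classes on such points. We may thus drop the local condition at $p$ from the $2$-Selmer group, and many such primes yield many candidate obstructions. Suppose next that the factors have degrees $1$ and $n-1$. Exchanging $p$ for another suitable prime of this kind leaves the candidates unchanged, but alters their sums of invariants by independent quadratic symbols. These symbols come from the $2$-torsion of the generalized Jacobian, the module that underlies the local-global principle in \cite{Creutz}.

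Several of the ingredients are due to others. The Markov chain in the proof of (2) is that of Swinnerton-Dyer \cite{SD} and Klagsbrun, Mazur and Rubin \cite{KMR}. Varying a Cassels-Tate pairing by twisting, while keeping the Selmer group fixed, is an idea used by Smith \cite{Smith} and Morgan \cite{MorganKummer}, and Smith also handles the ordering by $|d|$ by varying individual prime factors. We are able to let $f$ grow with $d$ thanks to the Chebotarev density theorem of Lemke Oliver and Smith \cite{LOS}.

\section{Proof of Theorem~\ref{thm:main}}

Until Section~\ref{sec:typical} we fix an integral form $f$ of degree $n = 2g+2 \ge 6$ such that $f(x,1)$ has Galois group $S_n$. Let $\Delta$ be its discriminant, let $L = \Q(\theta)$ be generated by a root of $f(x,1)$, and let $K = \Q(\theta_1,\dots,\theta_n)$ be the splitting field. We write $C_d = C_{d,f}$ and denote its Jacobian by $J_d$.

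\subsection{Galois modules}

Identify $\Res_{L/\Q}\mu_2$ with the group of subsets of $\{1,\dots,n\}$ under symmetric difference. Let $E$ be the group of even subsets, $E^\vee$ the group of subsets modulo complements, and $M$ the image of $E$ in $E^\vee$. Then $M = J_d[2]$ for every $d$, while $E$ and $E^\vee$ are the modules denoted $J_{\mathfrak m}[2]$ and $\mathcal J[2]$ in \cite{Creutz}.

Let $w \in \HH^1(\Q,M)$ be the coboundary of $1$ for the sequence $0 \to M \to E^\vee \to \Z/2\Z \to 0$. Its image in $\HH^1(\Q,J_d)$ is the class of the torsor $J_d^1$ of divisor classes of degree $1$, and $w$ vanishes over any field in which $f$ has a root. For every field $k \supset \Q$ there are injections
\begin{equation}\label{eq:injections}
	\HH^1(k,M)/\langle w \rangle \hookrightarrow \HH^1(k,E^\vee) \hookleftarrow (L \otimes k)^\times/k^\times (L \otimes k)^{\times 2}\,.
\end{equation}
We say that $\beta \in L^\times$ \emph{represents} $\xi \in \HH^1(\Q,M)$ if $\beta$ has square norm and the two have the same image in $\HH^1(\Q,E^\vee)$. The coboundary map of the dual sequence $0 \to \mu_2 \to E \to M \to 0$ is cup product with $w$. So if $\xi \cup w = 0$ in $\Br \Q$, then $\xi$ lifts to $\HH^1(\Q,E)$ and hence has a representative. For these facts see \cite{PoonenSchaefer} or \cite[Section 2]{CreutzGJ}.

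\begin{Lemma}\label{lem:H1}
	$\HH^1(S_n,E^\vee) = 0$.
\end{Lemma}

\begin{proof}
	If $\tau$ is a transposition with support $P_\tau$, then $(\tau-1)Q$ equals $P_\tau$ or $0$ according as the subset $Q$ does or does not separate the two elements of $P_\tau$. Let $c$ be a cocycle. For disjoint transpositions $\sigma,\tau$ we have $(\sigma-1)c_\tau = (\tau-1)c_\sigma$. Since $n \ge 6$ we have $P_\sigma \ne P_\tau$ in $E^\vee$, so both sides vanish. Also $(\tau-1)c_\tau = 0$. Hence $c_\tau \in \{0,P_\tau\}$. Now, as in \cite[Section 2.1]{Creutz}, choose $Q$ which separates $t$ from $t+1$ exactly when $c_{(t,t+1)} \ne 0$. Then $c$ agrees with the coboundary of $Q$ on a set of generators.
\end{proof}

\begin{Lemma}\label{lem:kummer}
	Suppose $\beta_1,\dots,\beta_r \in L^\times$ have square norm and are independent modulo $\Q^\times L^{\times 2}$. Let $F$ be generated over $K$ by the square roots of all the $\beta_j(\theta_i)$, and let $Z$ be an abelian extension of $\Q$. Then $\Gal(FZ/KZ) = E^r$, where $(A_1,\dots,A_r)$ changes the sign of $\sqrt{\beta_j(\theta_i)}$ exactly when $i \in A_j$.
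\end{Lemma}

\begin{proof}
	Suppose $\prod_j\prod_{i \in Q_j}\beta_j(\theta_i)$ is a square in $K$ and that some $Q_j$ separates two indices $a$ and $b$. Let $\beta$ be the product of those $\beta_j$ for which $Q_j$ separates $a$ and $b$. Multiplying the relation by its conjugate under $(a,b)$ shows that $\beta(\theta_a)\beta(\theta_b) \in K^{\times 2}$. By conjugation this holds for all pairs of indices, so the class of $\beta$ in $\HH^1(\Q,E^\vee)$ vanishes over $K$. Lemma~\ref{lem:H1} and \eqref{eq:injections} give $\beta \in \Q^\times L^{\times 2}$, a contradiction. Thus the only relations come from the norms, and $\Gal(F/K) = E^r$ by Kummer theory.

	The group $\Gal((F \cap KZ)/K)$ is a quotient of $E^r$ on which $S_n$ acts trivially. It is zero, because $E$ is generated by the pairs $P_\tau$, each of which lies in $(\tau-1)E$.
\end{proof}

\subsection{Selmer groups}

For a place $v$ let $\calK_v(d) \subset \HH^1(\Q_v,M)$ be the image of $J_d(\Q_v)$ under the Kummer map. It depends only on the class of $d$ in $\Q_v^\times/\Q_v^{\times 2}$, it is its own orthogonal complement for the local Tate pairing, and it is the unramified subgroup at primes not dividing $2d\Delta$. We also use the quadratic forms
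\[
	q_v : \HH^1(\Q_v,M) \to \Q/\Z
\]
arising from the theta group of twice the principal polarization. The bilinear form attached to $q_v$ is the Tate pairing, $\sum_v q_v$ vanishes on $\HH^1(\Q,M)$, and $q_v$ vanishes on $\calK_v(d)$ \cite[Section 4]{PoonenRains}. These forms do not depend on $d$ \cite[Section 5]{MorganDisparity}.

We say that a prime $p \nmid 2f_0\Delta$ has \emph{type I} if its Frobenius in $S_n$ has cycle type $(1,n-1)$, and \emph{type II} if the cycle type is $(1,g,g+1)$. We attach to $p$ a prime $\fp$ of $L$ above it: the one of degree $1$ for type I, and the one of even degree for type II.

If $\sigma \in S_n$ has a fixed point and $c$ cycles, then $M^\sigma$ consists of the even unions of cycles modulo complements, and has dimension $c-2$. Hence $\HH^1(\Q_p,M) = 0$ for $p$ of type I, and $\dim \HH^1(\Q_p,M) = 2$ for $p$ of type II.

Suppose $C_d$ is locally soluble and $\Sigma$ is a set of primes of type II, each dividing $d$ exactly once. Define
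\begin{align*}
	\Sel^\Sigma(d) &:= \{\xi \in \HH^1(\Q,M) : \xi_v \in \calK_v(d) \text{ for all } v \notin \Sigma\}\,,\\
	\Sel_\Sigma(d) &:= \{\xi \in \Sel^\Sigma(d) : \xi \text{ is unramified at all } p \in \Sigma\}\,.
\end{align*}
For $\Sigma = \emptyset$ both are the $2$-Selmer group of $J_d$. Local solubility implies that both contain $w$, and we set $s(d,\Sigma) := \dim \Sel_\Sigma(d)/\langle w \rangle$.

\begin{Lemma}\label{lem:selmer}
	In this situation the following hold.
	\begin{enumerate}
		\item Every $\xi \in \Sel^\Sigma(d)$ has a representative whose valuations are even above each prime $p \nmid 2f_0\Delta$ at which $\xi$ is unramified.
		\item Suppose $\beta$ represents $\xi$ and has even valuations above a prime $p$ of type II. Then $\xi_p = 0$ if and only if $\beta \in L_\fp^{\times 2}$.
		\item $\dim \Sel^\Sigma(d) \ge \#\Sigma$.
		\item For $p \in \Sigma$, the difference $s(d,\Sigma \setminus \{p\}) - s(d,\Sigma)$ is $1$ if every element of $\Sel_\Sigma(d)$ vanishes at $p$, and is $-1$ otherwise.
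	\end{enumerate}
\end{Lemma}

\begin{proof}
	(1) For $v \notin \Sigma$ both $\xi_v$ and $w_v$ lie in $\calK_v(d)$, and for $v \in \Sigma$ we have $w_v = 0$. So $\xi \cup w$ is everywhere locally trivial, hence trivial, and $\xi$ has a representative $\beta$. If $\xi$ is unramified at $p \nmid 2f_0\Delta$, then \eqref{eq:injections} over $\Q_p^{\mathrm{nr}}$ shows that the valuations of $\beta$ above $p$ all have the same parity. Multiply $\beta$ by the finitely many such $p$ for which they are odd.

	(2) As $w_p = 0$, we have $\xi_p = 0$ if and only if $\beta$ is a scalar times a square in $L \otimes \Q_p$. The quadratic characters of $\beta$ at the three primes above $p$ have product $1$, because the norm is a square. A nonsquare unit of $\Z_p$ has character $1$ at $\fp$ and $-1$ at the other two primes. The claim follows.

	(3) By Poitou-Tate duality, the image of $\Sel^\Sigma(d)$ in $\bigoplus_{p \in \Sigma}\HH^1(\Q_p,M)$ is its own orthogonal complement. So it has dimension $\#\Sigma$.

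	(4) Inertia at $p$ acts on $J_d[2^\infty]$ through $\pm 1$, and nontrivially, so $J_d(\Q_p^{\mathrm{nr}})$ has no point of order $4$. Hence $J_d(\Q_p)/2J_d(\Q_p)$ is generated by a point of order $2$ which is not divisible by $2$ over $\Q_p^{\mathrm{nr}}$. This shows that the line $\calK_p(d)$ differs from the unramified line $\calK_p(1)$. The form $q_p$ vanishes on these two lines. It does not vanish on the third, since the Tate pairing is nonzero.

	Let $V$ be the group obtained from $\Sel_\Sigma(d)$ by dropping the condition at $p$. Its image in $\HH^1(\Q_p,M)$ is a line by Poitou-Tate duality. The form $q_p$ vanishes on this line, because $q_v$ vanishes on $V$ for every $v \ne p$. If the line is $\calK_p(1)$, then $\Sel_\Sigma(d) = V$ and $\Sel_{\Sigma \setminus \{p\}}(d)$ is the kernel of localization at $p$. If it is $\calK_p(d)$, the roles are reversed.
\end{proof}

\subsection{Brauer classes}

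Suppose $\beta$ represents $\xi$. Creutz and Viray \cite{CreutzViray} show that the corestriction
\[
	\calA_\beta := \Cor_{L/\Q}\,(\beta,\, x/y - \theta)
\]
of a quaternion algebra lies in $(\Br C_d)[2]$, and that its image in $\HH^1(\Q,\Pic \overline{C}_d)$ is the image of $\xi$. Since $\beta$ has square norm, the value of $\calA_\beta$ at a point $(x:y:z) \in C_d(F)$ with $yz \ne 0$ is $\Cor_{L \otimes F/F}(\beta,x-\theta y)$.

\begin{Lemma}\label{lem:brauer}
	Let $d$ and $\Sigma$ be as above and let $\beta$ represent $\xi \in \Sel^\Sigma(d)$.
	\begin{enumerate}
		\item For each place $v$ there is $c_v \in \frac12\Z/\Z$, depending only on $\beta$ and the class of $d$ in $\Q_v^\times/\Q_v^{\times 2}$, such that
		\[
			\inv_F \calA_\beta(P) = [F:\Q_v]\,c_v
		\]
		for every finite extension $F/\Q_v$ and every $P \in C_d(F)$, provided that $[F:\Q_v] < g$ in case $v \in \Sigma$.
		\item Suppose $\beta$ has even valuations above a prime $p \nmid 2f_0\Delta$. If $p \nmid d$, then $c_p = 0$. If $p$ has type I and divides $d$ exactly once, then $c_p = 0$ if and only if $\beta \in L_\fp^{\times 2}$.
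	\end{enumerate}
\end{Lemma}

\begin{proof}
	Evaluation is locally constant, so it suffices to treat points with $yz \ne 0$. At a finite place we take $x,y$ to be coprime integers of $F$.

	(1) If $c_v$ exists, it is the invariant at any $\Q_v$-point, so it depends only on the data stated. For $v \notin \Sigma$ the class $\xi_v$ dies in $\HH^1(\Q_v,J_d)$. Then $\calA_\beta$ comes from $\Br \Q_v$ after base change, and the formula is clear.

	Now let $v = p \in \Sigma$. Write $f = f_0 \cdot (x-\theta_1y) \cdot f_{\mathrm{odd}} \cdot f_{\mathrm{ev}}$ over $\Z_p$, where the last two factors are monic in $x$ and have respectively odd and even degree, and decompose $L \otimes \Q_p$ accordingly. Both factors are irreducible modulo $p$ of degree at least $g$, so neither has a root in the residue field of $F$. Thus $x - \theta y$ is a unit in the second and third components of $L \otimes F$.

	The elements of $(L \otimes \Q_p)^\times$ with square norm are generated, modulo squares, by the scalars, the units with first component $1$, and the element $(1,1,p)$. Indeed, once the first component has been scaled to $1$, the norm condition forces the second to have even valuation. It is enough to prove the formula for these generators. A scalar $a$ gives the constant class $(a,df_0)$. A unit with first component $1$ gives symbols of pairs of units, which vanish.

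	The element $(1,1,p)$ gives $(p,f_{\mathrm{ev}}(x,y)) \in \Br F$. We claim that this is the restriction of $(p,f_{\mathrm{ev}}(\theta_1,1)) \in \Br \Q_p$. If the ramification index of $F$ is even, both classes vanish over $F$. If it is odd, then $f(x,y) = dz^2$ has odd valuation, so $x \equiv \theta_1y$ modulo the maximal ideal of $F$. As $f_{\mathrm{ev}}$ has even degree, $f_{\mathrm{ev}}(x,y)/f_{\mathrm{ev}}(\theta_1,1)$ is then a square in $F$. This proves the claim.

	(2) Take $P \in C_d(\Q_p)$. Since $f$ is separable modulo $p$, the element $x - \theta y$ is a unit at all primes above $p$ with at most one exception. An exceptional prime has degree $1$, and the valuation there is that of $dz^2$. Both assertions follow from the formula for the tame symbol.
\end{proof}

Set $\lambda_d(\beta) := \sum_v c_v$. If $k$ is a number field of degree less than $g$, the invariants of $\calA_\beta$ at an adelic point over $k$ sum to $[k:\Q]\lambda_d(\beta)$. If $\Sigma = \emptyset$ this holds for every $k$. We conclude:

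\begin{Lemma}\label{lem:obstruct}
	If $\lambda_d(\beta) \ne 0$, then $\calA_\beta$ obstructs every number field of odd degree less than $g$. If moreover $\Sigma = \emptyset$, it obstructs every number field of odd degree. \qed
\end{Lemma}

\subsection{Typical curves}\label{sec:typical}

We treat the two families together. For the \emph{full family} of Theorem~\ref{thm:all}, let $\calB$ be the set of integral pairs $(d,f)$ with $1 \le d \le X$ and all $|f_i| \le X$. For the \emph{twist family} of Theorem~\ref{thm:twists}, $f$ is fixed and $\calB$ is the set of pairs with $0 < |d| \le X$. Let $\Omega \subset \calB$ be the set of locally soluble pairs counted in the respective theorem. In what follows \emph{density} means proportion of $\calB$, and \emph{probability} means proportion of $\Omega$.

Let $\delta \ge 1/2$ be the proportion of elements of $S_n$ with a fixed point. The cycle types I and II have proportions $1/(2g+1)$ and $\delta' := 1/(g^2+g)$, the second being the smaller. Fix $0 < \eta < 1/5$ so small that
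\begin{equation}\label{eq:eta}
	(1-\eta)^2(1-\delta+\delta') > 1-\delta(1-\eta)\,.
\end{equation}
Set
\[
	Y := \exp\left((\log X)^\eta\right)\,, \qquad Y' := Y\left(1+(\log X)^{-2}\right)\,,
\]
and call a prime \emph{large} if it exceeds $Y$. Fix also an integer $R \ge 1$, and put $N := 2^{nR}n!$ and $\kappa := 60n^2$. Unless we say otherwise, implied constants and the rate of decay of $o(1)$ as $X \to \infty$ may depend on the family and on the fixed parameters.

Let $S(d,f)$ consist of $\infty$, the primes up to $n^2$, and the primes dividing $df_0\Delta$. The Weil bound for character sums, with Hensel's lemma, shows that
\begin{equation}\label{eq:weil}
	\begin{gathered}
	C_{d,f}(\Q_q) \ne \emptyset \text{ for every prime } q > n^2 \text{ such that } q \nmid d\\
	\text{and } f \bmod q \text{ is not a constant times a square.}
	\end{gathered}
\end{equation}
If a prime $p \nmid f_0\Delta$ divides $d$ exactly once, then $C_{d,f}(\Q_p) \ne \emptyset$ if and only if $f$ has a root modulo $p$.

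Call a pair $(d,f)$ \emph{regular} if $f(x,1)$ has degree $n$ and Galois group $S_n$, if $\#S(d,f) \le \kappa\log\log X$, and if
\begin{equation}\label{eq:regular}
	\Big|\sum_{p \le t}\chi(\Frob_p)\Big| \le t(\log X)^{-2\kappa-4} \qquad \text{for all } t \ge Y
\end{equation}
whenever $F \ne \Q$ is a Galois number field of degree at most $N$, unramified outside $S(d,f)$, and $\chi$ is a faithful irreducible character of $\Gal(F/\Q)$. Here the sum is over the primes unramified in $F$. If $(d,f)$ is regular and $d' \mid d$, then $(d',f)$ is regular.

We need the following weak form of the Chebotarev density theorem of \cite{LOS}. We write $D_F$ for the absolute value of the discriminant of $F$.

\begin{Theorem}[Lemke Oliver-Smith]\label{thm:LOS}
	Given $N$ and $\epsilon > 0$, there are constants $A,c > 0$ and a set $\mathcal E$ of number fields, containing $O(D^\epsilon)$ fields with $D_F \le D$, with the following property. If $F \notin \mathcal E$ is a Galois number field with $1 < [F:\Q] \le N$ and $\chi$ is a faithful irreducible character of $\Gal(F/\Q)$, then
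	\[
		\sum_{p \le t}\chi(\Frob_p) \ll t\exp\left(-c\sqrt{\log t}\right) \qquad \text{for all } t \ge (\log D_F)^A\,.
	\]
	The implied constants depend only on $N$ and $\epsilon$.
\end{Theorem}

\begin{Lemma}\label{lem:regular}
	The pairs which are not regular have density $O(1/\log X)$.
\end{Lemma}

\begin{proof}
	The pairs failing the first condition lie in a thin set, so they have density $O(X^{-1/2}\log X)$ \cite[Chapter 13]{Serre}. Discard them. For the others, $0 < |df_0\Delta| \le X^{2n+1}$ once $X$ is large.

	The polynomial $df_0\Delta$ has degree $2n$ and is nonzero modulo every prime. So the pairs with $e \mid df_0\Delta$ have density $\ll (2n)^{\omega(e)}/e$ if $e \le X$ is square free, and density $\ll 1/X$ if $e > X$ is prime. (In the twist family the density is $\ll 1/e$ for all $e$.) If $df_0\Delta$ has at least $(2n+1)j$ distinct prime factors, the product of the smallest $j$ of them is at most $X$. This happens with density $\ll (2n\log\log X + O(1))^j/j!$, which is $O(1/\log X)$ for $j = \lceil 20n\log\log X\rceil$. This disposes of the second condition.

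	Let $F$ be a Galois field of degree at most $N$ which is unramified outside $S(d,f)$ for some pair. As $D_F$ divides a bounded power of its radical, we have $D_F \le X^{O(1)}$. Let $r$ be the product of the ramified primes exceeding $n^2$. Then $r$ divides $df_0\Delta$, and $D_F \ll r^{O(1)}$. Either $r$ has a prime factor exceeding $X^{1/2}$, or it has a divisor $e$ with $\min\{r,X^{1/2}\} \le e \le X$. It follows that the pairs for which $F$ is unramified outside $S(d,f)$ have density $\ll D_F^{-2\epsilon}$, for some $\epsilon > 0$ depending only on $n$ and $N$.

	Apply Theorem~\ref{thm:LOS} with this $\epsilon$. Since $\log t \ge (\log X)^\eta$, the bound \eqref{eq:regular} holds for $F \notin \mathcal E$ when $X$ is large. It also holds if $D_F \le (\log X)^{1/\epsilon}$, by the effective Chebotarev theorem of \cite{LO}. Indeed, an exceptional zero $\rho$ of $\zeta_F$ comes from a quadratic subfield \cite{Stark}, so Siegel's theorem gives $1-\rho \gg (\log X)^{-\eta/2}$. The remaining fields affect a set of pairs of density
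	\[
		\ll \sum_{F \in \mathcal E,\; D_F > (\log X)^{1/\epsilon}} D_F^{-2\epsilon} \ll \frac{1}{\log X}\,. \qedhere
	\]
\end{proof}

For a finite set of places $S$ containing $2$ and $\infty$, let $Z_S$ be the field generated by $\sqrt{-1}$ and the square roots of the primes in $S$. For $p \notin S$, specifying $\Frob_p \in \Gal(Z_S/\Q)$ is the same as specifying the class of $p$ in $\Q_v^\times/\Q_v^{\times 2}$ for all $v \in S$.

\begin{Lemma}\label{lem:cheb}
	Suppose $(d,f)$ is regular, $S = S(d,f)$ and $Y' \le t \le X$. Let $F$ be a Galois number field of degree at most $N/2$, unramified outside $S$, and let $\mathcal C$ be a conjugacy class of $G = \Gal(FZ_S/\Q)$. Among the primes $p \notin S$ in $(Y,t]$, the proportion with $\Frob_p \in \mathcal C$ is $(1+o(1))\#\mathcal C/\#G$, uniformly in all of these data.
\end{Lemma}

\begin{proof}
	The subgroup $\Gal(FZ_S/F)$ is central and killed by $2$. So each irreducible character of $G$ is a faithful character of a quotient of order at most $N$, and \eqref{eq:regular} applies to the nontrivial ones. Expand the indicator function of $\mathcal C$ in characters. The coefficients have absolute value at most $1$, so the nontrivial characters contribute $O(\#G \cdot t(\log X)^{-2\kappa-4})$. By the prime number theorem with its classical error term, the main term is $\gg t(\log X)^{-3}/\#G$. Finally $\#G \le N2^{\#S} \ll (\log X)^\kappa$.
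\end{proof}

\begin{Lemma}\label{lem:typical}
	The set $\Omega$ has density $\gg (\log X)^{\delta(1-\eta)-1}$. For any fixed $T$, with probability $1-o(1)$ the following all hold.
	\begin{enumerate}
		\item The pair $(d,f)$ is regular.
		\item Every large prime $p \mid d$ satisfies $p^2 \nmid d$ and $p \nmid f_0\Delta$.
		\item No prime in $(Y,Y']$ divides $d$.
		\item At least $T$ large primes of each of the types I and II divide $d$.
	\end{enumerate}
\end{Lemma}

\begin{proof}
	Suppose $(1,f)$ is regular. If a union of conjugacy classes has proportion $\alpha$ in $S_n$, then \eqref{eq:regular} and partial summation show that the primes $p \nmid f_0\Delta$ with Frobenius in this union satisfy
	\begin{equation}\label{eq:mertens}
		\sum_{Y < p \le t} \frac1p = \alpha(1-\eta)\log\log X + O(1) \qquad \text{for } X^\eta \le t \le X\,.
	\end{equation}

	In the twist family, let $d_0$ be the square free part of $f_0$ and let $S_0 = S(1,f)$. In the full family, let $d_0 = 1$ and let $S_0$ consist of $\infty$ and the primes up to $n^2$. In this case we keep only those $f$ for which $f_0$ is a nonzero square at all places in $S_0$, and which are not a constant times a square modulo any prime outside $S_0$. These are a positive proportion of all forms, by the sieve of \cite[Section 9]{PoonenStoll}. In either family we may assume, by Lemma~\ref{lem:regular}, that $(1,f)$ is regular.

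	Let $m$ be a square free product of primes in $(Y,X^\eta]$ which do not divide $f_0\Delta$ and modulo which $f$ has a root. By \eqref{eq:mertens}, $\sum 1/m \gg (\log X)^{\delta(1-\eta)}$. With the weights $1/m$, the mean of $\log m$ is at most $\eta\log X + O(1)$, so at least half of this sum comes from $m \le X^{1/2}$. For such $m$, choose a prime $p \nmid f_0\Delta$ in $(X^\eta,X/|d_0m|]$ such that $f$ has a root modulo $p$ and $mp$ is a square at all places in $S_0$. These conditions are compatible, since $K \cap Z_{S_0} \subset \Q(\sqrt\Delta)$ and there are permutations of either sign with a fixed point. By Lemma~\ref{lem:cheb} there are $\gg X/(m\log X)$ choices of $p$. The pairs $(d_0mp,f)$ are distinct, and they lie in $\Omega$ by \eqref{eq:weil}. This proves the lower bound.

	The pairs failing (1), (2) or (3) have density $O(1/\log X)$. For (1) this is Lemma~\ref{lem:regular}. For the others it follows by counting the multiples of $p$ or $p^2$, for each $f$ separately, as $f_0\Delta$ has $O(\log X)$ prime factors. By the lower bound, these failures have probability $o(1)$.

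	For (4), fix one of the two types and a form $f$ with $(1,f)$ regular. Let $\mathcal Q$ be the set of primes $p \nmid f_0\Delta$ in $(Y,X]$ which either have this type or modulo which $f$ has no root. Let $\nu(d)$ be the number of primes in $\mathcal Q$ dividing $d$. If $(d,f) \in \Omega$ satisfies (2) and fails (4) for this type, then $\nu(d) < T$. The standard bound for sums of multiplicative functions with values in $[0,1]$ \cite[Theorem 01]{HT} shows that the number of such $d$ is at most
	\[
		\eta^{-T}\sum_{0 < |d| \le X}\eta^{\nu(d)} \ll X\exp\Big(-(1-\eta)\sum_{p \in \mathcal Q}\frac1p\Big) \ll X(\log X)^{-(1-\eta)^2(1-\delta+\delta')}\,.
	\]
	By \eqref{eq:eta} these pairs have probability $o(1)$.
\end{proof}

\subsection{Exchanging a prime}\label{sec:exchange}

Fix $T \ge 1$ and a nonempty subset $\calT \subset \{\mathrm{I},\mathrm{II}\}$. Consider the pairs in $\Omega$ such that $f(x,1)$ has Galois group $S_n$, Lemma~\ref{lem:typical}(2) holds, and $d$ has at least $T$ large prime factors with type in $\calT$. This omits a proportion $o(1)$ of $\Omega$. Choose such a pair uniformly at random, and then choose uniformly an ordered tuple $p_1,\dots,p_T$ of distinct large prime factors of $d$ with type in $\calT$. We call this \emph{marking $T$ primes with type in $\calT$}.

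Fix $i$ and write $p = p_i$, $d' = d/p$ and $S = S(d',f)$. Let $\calD_i$ denote the data consisting of $f$, $d'$ and the $p_j$ for $j \ne i$. Let $\calD_i^+$ denote $\calD_i$ together with the classes of $p$ in $\Q_v^\times/\Q_v^{\times 2}$ for $v \in S$. Call the data \emph{good} if $(d',f)$ is regular and $X/|d'| \ge Y'$. Since $X/|d'| \ge p$, Lemma~\ref{lem:typical} shows that the data are good with probability $1-o(1)$.

The number of ways to mark $(d,f)$ is determined by $\calD_i$. So, conditionally on $\calD_i$, the prime $p$ is uniformly distributed on the set of primes $\ell$ such that
\begin{equation}\label{eq:law}
	Y < \ell \le X/|d'|\,, \quad \ell \notin S\,, \quad \ell \text{ has type in } \calT\,, \quad C_{d'\ell,f} \text{ is locally soluble.}
\end{equation}
Given the first three conditions, the curve $C_{d'\ell,f}$ has a Weierstrass point over $\Q_\ell$, and it is soluble at all other primes outside $S$ by \eqref{eq:weil}. Hence the last condition depends only on the square classes of $\ell$ at the places in $S$.

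\begin{Lemma}\label{lem:exchange}
	Suppose $\calT$ consists of a single type, and fix good data $\calD_i^+$. Let $r \le R$, and let $\beta_1,\dots,\beta_r \in L^\times$ have square norm, have even valuations above all primes outside $S$, and be independent modulo $\Q^\times L^{\times 2}$. Conditionally on $\calD_i^+$, the set $\{j : \beta_j \in L_\fp^{\times 2}\}$ takes each of its $2^r$ possible values with probability $2^{-r} + o(1)$, uniformly.
\end{Lemma}

\begin{proof}
	Let $F$ be the field of Lemma~\ref{lem:kummer}. It is unramified outside $S$ and has degree at most $N/2$. Conditionally on $\calD_i^+$, the prime $p$ is uniform among the primes outside $S$ in $(Y,X/|d'|]$ with a given Frobenius class in $\Gal(KZ_S/\Q)$. By Lemmas~\ref{lem:kummer} and~\ref{lem:cheb}, its Frobenius $\phi \in \Gal(FZ_S/\Q)$ is asymptotically equidistributed, up to conjugacy, in a union of cosets of $E^r$.

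	Let $O \subset \{1,\dots,n\}$ be the cycle of $\phi$ corresponding to $\fp$. Then $\beta_j \in L_\fp^{\times 2}$ if and only if $\phi$ fixes $\prod_{a \in O}\sqrt{\beta_j(\theta_a)}$. Multiplying $\phi$ by $(A_1,\dots,A_r) \in E^r$ multiplies its action on this product by $(-1)^{\#(A_j \cap O)}$. Since $O$ is a proper nonempty subset, $A \mapsto (-1)^{\#(A \cap O)}$ is a nontrivial character of $E$. So all outcomes occur equally often in each coset.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} part (1)}

Mark one prime $p$ of type I. Let $\Sigma$ be either the empty set or the set of all large prime factors of $d$ of type II. We claim that in both cases
\begin{equation}\label{eq:lastprime}
	\begin{gathered}
	\Prob\left(\lambda_d(\beta) = 0 \text{ for all } \beta \text{ representing elements of } \Sel^\Sigma(d)\right) \le \Exp(2^{-r}) + o(1)\,,\\
	\text{where } r := \min\{R,\ \dim \Sel^\Sigma(d)/\langle w \rangle\}\,.
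	\end{gathered}
\end{equation}

Fix good data $\calD_1^+$. These determine $\Sigma$ and the square class of $d$ at each place in $S$. At each prime outside $S$ the group $\calK_v(d)$ is the unramified subgroup. This includes $v = p$, where $\HH^1(\Q_p,M) = 0$. Hence $\Sel^\Sigma(d)$ is determined by $\calD_1^+$ and is unramified outside $S$.

Using only $\calD_1^+$, choose $r$ elements of $\Sel^\Sigma(d)$ which are independent modulo $w$, and representatives $\beta_1,\dots,\beta_r$ as in Lemma~\ref{lem:selmer}(1). By \eqref{eq:injections} they satisfy the hypotheses of Lemma~\ref{lem:exchange}. By Lemma~\ref{lem:brauer},
\[
	\lambda_d(\beta_j) = \sum_{v \in S}c_v + \begin{cases} 0 & \text{if } \beta_j \in L_\fp^{\times 2},\\ 1/2 & \text{otherwise,}\end{cases}
\]
and the sum over $S$ is determined by $\beta_j$ and $\calD_1^+$. So the conditional probability that all of the $\lambda_d(\beta_j)$ vanish is $2^{-r} + o(1)$. This proves \eqref{eq:lastprime}.

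Now take $\Sigma$ to be the set of all large prime factors of type II. By Lemmas~\ref{lem:typical}(4) and~\ref{lem:selmer}(3), we have $r = R$ with probability $1-o(1)$. By Lemma~\ref{lem:obstruct}, the conclusion of part (1) therefore fails with probability at most $2^{-R} + o(1)$. As $R$ is arbitrary, part (1) follows.

\subsection{Proof of Theorem~\ref{thm:main} part (2)}

Let $U$ be the probability that no class in $(\Br C)[2]$ obstructs every number field of odd degree, and let $s = s(d,\emptyset)$. Lemma~\ref{lem:obstruct} and \eqref{eq:lastprime} with $\Sigma = \emptyset$ give
\begin{equation}\label{eq:U}
	U \le \Exp(2^{-s}) + 2^{-R} + o(1)\,.
\end{equation}

Let $T$ be even, mark $T$ primes of type II, and set
\begin{equation}\label{eq:si}
	s_i := s(d,\{p_{i+1},\dots,p_T\}) \qquad \text{for } 0 \le i \le T\,.
\end{equation}
Then $s_T = s$. The group $\Sel_{\{p_i,\dots,p_T\}}(d)$ which defines $s_{i-1}$ is cut out by the unramified condition at every prime outside $S(d/p_i,f)$, so it is determined by $\calD_i^+$. Suppose these data are good. Apply Lemma~\ref{lem:exchange} to representatives of $\min\{R,s_{i-1}\}$ elements of this group which are independent modulo $w$. By parts (1), (2) and (4) of Lemma~\ref{lem:selmer}, we have $s_i = s_{i-1} \pm 1$, and the conditional probability of the plus sign is within $2^{-R} + o(1)$ of $2^{-s_{i-1}}$.

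Define a Markov operator on functions $\varphi : \Z_{\ge 0} \to [0,1]$ by
\[
	(\Pi\varphi)(j) := 2^{-j}\varphi(j+1) + (1-2^{-j})\varphi(j-1)\,,
\]
the second term being absent for $j = 0$. We have shown that $\Exp\,\varphi(s_i) \le \Exp\,(\Pi\varphi)(s_{i-1}) + 2^{-R} + o(1)$ for every such $\varphi$. Let $u(j) = 2^{-j}$. Iterating gives
\begin{equation}\label{eq:iterate}
	\Exp(2^{-s}) \le \Exp\,(\Pi^Tu)(s_0) + T2^{-R} + o(1)\,.
\end{equation}

We have no control over the size of $s_0$, but none is needed. If $\varphi$ is nonincreasing on each parity class, then so is $\Pi\varphi$, because
\[
	(\Pi\varphi)(j) \ge \varphi(j+1) \ge (\Pi\varphi)(j+2)\,.
\]
Hence $(\Pi^Tu)(s_0) \le (\Pi^Tu)(e)$, where $e \in \{0,1\}$ is the parity of $s_0$. As $T$ is even, $e$ is also the parity of $s$.

The chain is irreducible of period $2$. It is reversible for the summable measure
\[
	\pi_j := \pi_0\prod_{a=1}^j\frac{2}{2^a-1}\,, \qquad \text{which satisfies} \qquad 2^{-j}\pi_j = (1-2^{-j-1})\pi_{j+1}\,.
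\]
The two parity classes have the same mass, and we choose $\pi_0$ so that this mass is $1$. By the convergence theorem for positive recurrent chains,
\[
	(\Pi^Tu)(e) \longrightarrow \gamma_e := \sum_{j \equiv e \bmod 2}2^{-j}\pi_j
\]
as $T \to \infty$ through even integers. Summing the reversibility relation over even $j$ gives $\gamma_0 = 1-\gamma_1$. Explicitly,
\[
	\gamma_0 = \frac{1 + \frac13 + \frac1{315} + \frac{1}{615195} + \cdots}{1 + \frac43 + \frac{16}{315} + \frac{64}{615195} + \cdots} = 0.5605\ldots\,.
\]
The quantities $U$ and $s$ do not depend on $R$ or $T$. In \eqref{eq:U} and \eqref{eq:iterate}, let first $X$, then $R$, and then $T$ tend to infinity. We obtain
\begin{equation}\label{eq:final}
	U \le \gamma_0\,\Prob(s \text{ is even}) + (1-\gamma_0)\,\Prob(s \text{ is odd}) + o(1)\,.
\end{equation}
In particular $\limsup U \le \gamma_0 < 0.561$, which proves part (2).

\subsection{Proof of Theorem~\ref{thm:main} part (3)}

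By \eqref{eq:final} it suffices to show that $\Exp\,(-1)^s \to 0$ in the full family.

\begin{Lemma}\label{lem:node}
	In the full family, with probability $1-o(1)$ there is a large prime $q \nmid f_0$ dividing $\Delta$ exactly once. For such $q$ and any integer $a$ prime to $q$, the curve $C_{a,f}$ has a $\Q_q$-point and $\calK_q(a)$ is the unramified subgroup.
\end{Lemma}

\begin{proof}
	The proportion of forms modulo $q$ with $q \mid \Delta$ is $1/q + O(1/q^2)$. By the upper bound sieve, the pairs for which $\Delta$ has no prime factor in $(Y,X^{1/10}]$ have density $\ll \log Y/\log X = (\log X)^{\eta-1}$. Since $f_0\Delta$ is a square free polynomial, the pairs with $q^2 \mid f_0\Delta$ for some $q$ in this range have density $\ll \sum_{q > Y}q^{-2}$. As $\eta < \delta(1-\eta)$, the first assertion follows from the lower bound in Lemma~\ref{lem:typical}.

	Modulo $q$ the form $f$ has one double root and $n-2$ simple roots, so there is a $\Q_q$-point by \eqref{eq:weil}. The model $az^2 = f(x,y)$ over $\Z_q$ is regular, and its special fiber is geometrically integral. So the N\'eron model of $J_a$ has connected special fiber, and $J_a(\Q_q^{\mathrm{nr}})$ is $2$-divisible. Thus $\calK_q(a)$ is contained in the unramified subgroup. Both groups have order $\#M(\Q_q)$.
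\end{proof}

Mark $T$ primes with type in $\{\mathrm{I},\mathrm{II}\}$ and define $s_i$ by \eqref{eq:si}, ignoring the marked primes of type I. By Lemma~\ref{lem:selmer}(4), $s_i - s_{i-1}$ is odd if $p_i$ has type II, and it is $0$ if $p_i$ has type I.

Fix good data $\calD_i$ for which $f$ has a prime $q$ as in Lemma~\ref{lem:node}, and take the least such $q$. It does not divide $d$, since Lemma~\ref{lem:typical}(2) holds. Condition further on the square classes of $p_i$ at the places in $S \setminus \{q\}$. By Lemma~\ref{lem:node}, this already determines $s_{i-1}$ and guarantees the local solubility condition in \eqref{eq:law}. Since $\Q(\sqrt\Delta)$ is ramified at $q$, we have $K \cap Z_{S \setminus \{q\}} = \Q$. So by Lemma~\ref{lem:cheb}, the conditional probability that $p_i$ has type II is $\varrho + o(1)$, where
\[
	\varrho := \frac{\delta'}{\delta' + 1/(2g+1)} = \frac{2g+1}{g^2+3g+1}\,.
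\]
Therefore $\Exp\,(-1)^{s_i} = (1-2\varrho)\,\Exp\,(-1)^{s_{i-1}} + o(1)$, and so $|\Exp\,(-1)^s| \le |1-2\varrho|^T + o(1)$. Since $0 < \varrho < 1$ and $T$ is arbitrary, this completes the proof of Theorem~\ref{thm:main}.

\section{Further Remarks}

A pencil of quadrics in $n = 2g+2$ variables is called locally soluble if its base locus contains a $(g-1)$-plane over every completion of $\Q$. The main theorem of \cite{Creutz} does not survive when this condition is imposed on the pencil.

\begin{Proposition}
	For at least $50\%$ of the forms $h \in N_g(X)$, in the sense of lower density, $h$ is the discriminant form of a pencil of quadrics over $\Q$, but not of any locally soluble pencil. For these forms the Jacobian $J$ of $z^2 = h(x,y)$ has $\Sha(J)[2] \ne 0$.
\end{Proposition}

\begin{proof}
	The proof of Theorem~\ref{thm:main}(3) shows that at least $50\%$ of the forms have Galois group $S_n$ and admit a $2$-Selmer class $\xi$ with a representative $\beta$ such that $\lambda_d(\beta) \ne 0$. Such a form is a discriminant form everywhere locally by \cite[Theorem 28]{BGW}, hence over $\Q$ by \cite[Theorem 3]{Creutz}. By a theorem of Manin \cite[Theorem 6.2.3]{Skorobogatov}, $\lambda_d(\beta)$ is the Cassels-Tate pairing of $[J^1]$ with the image of $\xi$ in $\Sha(J)[2]$. So $[J^1]$ is an element of $\Sha(J)[2]$ which does not lie in $2\Sha(J)$. On the other hand, the variety of $(g-1)$-planes in the base locus of a pencil with discriminant form $h$ is a $2$-covering of $J^1$ \cite{BGW}. It therefore cannot be locally soluble.
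\end{proof}

\begin{Remark}
	A proof of the $p$-adic section conjecture has been announced in \cite{OpenAI}. Granting it, any section of $\pi_1(C_k) \to \Gal_k$ gives an adelic point over $k$, and this point is orthogonal to the Brauer group \cite{Stix}. The curves in Theorem~\ref{thm:main} then have no sections over the obstructed fields, so they satisfy Grothendieck's section conjecture over all of these fields.
\end{Remark}

We do not expect $50\%$ to be the true proportion in Theorem~\ref{thm:all}. Our obstruction only detects that $[J^1] \notin 2\Sha(J)$, and higher descents should rule out further curves. We have not proved any nontrivial upper bound for the proportion without points of odd degree. If it is less than $100\%$, as we expect, then the range of degrees in Theorem~\ref{thm:main}(1) is best possible.

\end{document}
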